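\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sp}{\mathrm{Sp}}
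\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pres}{\mathrm{Pr}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\Br}{\mathrm{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\trf}{\mathrm{tr}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the rational model\\ for the fiberwise THH transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naef and Stoll proved that the fiberwise THH transfer of a map of fibrations is
rationally modeled by the Hochschild homology transfer of its Sullivan model.
We give a short proof of this theorem, including its equivariant form.
The categorical trace of a single functor pairs THH of a space with the
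Hochschild homology of its cochains. The Eilenberg--Moore theorem shows both
that this pairing is perfect and that the two transfers are adjoint for it.
The parametrized statement follows because traces commute with passage to stalks.
\end{abstract}

\tableofcontents

\section{Introduction}

The topological Hochschild homology of a space $X$ is the categorical dimension
of the $\infty$-category $\Sp^X$ of spectra parametrized by $X$. It is equivalent
to the suspension spectrum $\Sph[LX]$ of the free loop space. If
$f\colon X\to Y$ has compact (that is, finitely dominated) fibers, restriction
along $f$ induces a transfer $\THH(Y)\to\THH(X)$, which was studied by
Lind--Malkiewich \cite{LM}. When $f$ is a map over a base $B$, the transfers over
the points of $B$ form a map of $B$-spectra
\[ f^*\colon \THH_B(Y)\longrightarrow\THH_B(X), \]
the \emph{fiberwise THH transfer}. Naef--Stoll \cite{NS} identified its
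rationalization with the dual of the classical transfer in Hochschild homology.
They have since applied this to characteristic classes of manifold bundles
\cite{NSII} and to the failure of functoriality of the Becker--Gottlieb
transfer \cite{NSIII}.

\subsection*{Main result}

We give a new proof of their theorem, in the following form.

\begin{introtheorem}[see Theorem~\ref{thm:main}]\label{thm:A}
Let $G$ be a group, and let $f\colon X\to Y$ and $p\colon Y\to B$ be maps of
spaces over $\BG$ that are fiberwise nilpotent and of finite rational type.
Let $\kk\to R$ and $\phi\colon R\to S$ be cofibrations of $G$-equivariant
cofibrant cdgas modeling $p$ and $f$. Suppose that the fibers of $p$ and $pf$ are
simply connected and that the fiber of $f$ is compact. Then the Hochschild
homology transfer $\HH_\kk(S)\to\HH_\kk(R)$, as a map in the derived
$\infty$-category of $G$-equivariant $\kk$-modules, models the fiberwise THH
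transfer of $f$.
\end{introtheorem}

This contains \cite[Theorem~4.6.3]{NS}, whose case $G=1$ is Theorem~A of that
paper. The fibers of $p$ and $f$ are assumed there to be simply connected, which
implies our slightly weaker hypothesis.

\paragraph{The proof.}
A module over the rational cochains $C^*Z$ of a space $Z$ has a stalk at each
point of $Z$, and these stalks form a local system. Tensoring it with a second
local system and taking homology defines a functor of two variables. On
categorical dimensions this functor induces a pairing
\[ \THH(Z)\otimes\HH(C^*Z)\longrightarrow\Q . \]
The argument then has three steps.
\begin{enumerate}
\item Taking stalks turns restriction of scalars into the pushforward $f_*$.
Hence the two transfers are adjoint for the pairing
(Proposition~\ref{prop:adjoint}).
\item The pairing is given by the Eilenberg--Moore map of
$LZ=Z\times_{Z\times Z}Z$. Hence it is perfect when $Z$ is simply connected and
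of finite rational type (Proposition~\ref{prop:perfect}).
\item The $\kk$-linear transfer is itself a categorical dimension
(Lemma~\ref{lem:HH}), and dimensions commute with change of base. Hence its stalk
at $b\in B$ is the transfer of $C^*Y_b\to C^*X_b$, naturally in $b$.
\end{enumerate}

\paragraph{Earlier work.}
Like Naef--Stoll, we use the higher categorical traces of
Hoyois--Scherotzke--Sibilla \cite{HSS} and Carmeli--Cnossen--Ramzi--Yanovski
\cite{CCRY}. The proof in \cite{NS} expands the transfer in the six-functor
calculus of parametrized spectra and models each functor and transformation that
occurs. We never expand the THH transfer. As a result we need neither the
dualizing spectrum, nor Braunack-Mayer's equivalence of categories \cite{Bra} and
its monoidal refinement, nor a rectification theorem for limits of model
categories. The introduction of \cite{NS} mentions that the case $B=*$ has a more
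direct proof, and locates the main work in comparing the pointwise algebraic
transfers with the $\kk$-linear one. That comparison is our third step.

The pairing is a version of the Mukai pairing. That adjoint functors induce
adjoint maps for such a pairing is an idea of C\u{a}ld\u{a}raru--Willerton
\cite{CW}, and constructing it from the K\"unneth equivalence follows Shklyarov
\cite{Shk}. Our first two steps are also analogues, respectively, of the induced
character formula and the character formula of \cite{CCRY}. The equivalence
$\HH(C^*Z)\simeq C^*(LZ)$ is due to Jones \cite{Jon}; see \cite{JM,Cam} for its
relation to Koszul duality. The description of the Hochschild homology transfer
as a trace is well known (compare Campbell--Ponto \cite{CP}), and we prove it in
the form we need.

\section{Preliminaries}

In this section, we state our two inputs, the Eilenberg--Moore theorem and the
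functoriality of traces, and explain what it means to model a map of
parametrized spectra.

\begin{notation}
We work with $\infty$-categories and call $\infty$-groupoids \emph{animas}.
Let $\cD$ be the derived $\infty$-category of $\Q$, graded cohomologically and
identified with rational spectra. Tensor products are derived unless stated
otherwise, and $(-)^\vee$ denotes duals. For an anima $Z$ we put
$\cD^Z=\Fun(Z,\cD)$ and $C^*Z=\lim_Z\Q$. The latter is a commutative algebra,
naturally represented by the polynomial de Rham forms on $Z$ \cite{BG}.
A point $z\in Z$ gives an augmentation $\epsilon_z\colon C^*Z\to\Q$, and we write
$\Q_z$ for the resulting $C^*Z$-algebra. We call an anima \emph{tame} if it is
nilpotent (in particular connected) and of finite rational type.
\end{notation}

\subsection{The Eilenberg--Moore theorem}

A \emph{minimal model} of a module over a cdga $A$ is a semifree resolution
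$A\otimes V$ whose cells are attached in order of non-decreasing degree.
We include a proof of the following standard lemma.

\begin{lemma}\label{lem:minimal}
Let $Z$ be a connected anima, $z\in Z$, and $A$ a cdga representing $C^*Z$.
Let $M$ and $N$ be $A$-modules with cohomology in degrees $\ge m$ and $\ge n$.
\begin{enumerate}
\item[(a)] The cohomology of $M\otimes_AN$ lies in degrees $\ge m+n$.
\item[(b)] If $V=H^*(\Q_z\otimes_AM)$ is finite-dimensional in each degree, then
$M$ has a minimal model $A\otimes V$. In particular $M$ is dualizable if $V$ is
finite-dimensional, and $M\simeq0$ if $V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber $I$ of $\epsilon_z$ has cohomology in degrees $\ge1$. The skeletal
filtration of the bar construction for $M\otimes_AN$ has quotients
$M\otimes I[1]^{\otimes i}\otimes N$, which proves (a).

For (b), we construct finite semifree modules $0=M_0\subset M_1\subset\cdots$
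mapping to $M$. Let $Q_i$ be the cone of $M_i\to M$, and stop if it is acyclic.
Otherwise choose a non-zero class in $H^*(Q_i)$ of lowest degree $d$, and attach
the corresponding cell to $M_i$. Then $Q_{i+1}$ is the cone of $A[-d]\to Q_i$, so
its cohomology again lies in degrees $\ge d$. By (a) we have
$H^d(I\otimes_AQ_i)=0$, so the chosen class remains non-zero in
$H^d(\Q_z\otimes_AQ_i)$. Each step therefore divides $H^*(\Q_z\otimes_AQ_i)$ by a
line in the degree of the new cell. Thus only finitely many cells are attached in
each degree, $\colim_iQ_i$ is acyclic, and the cells correspond to a basis of $V$.
\end{proof}

\begin{proposition}[Eilenberg--Moore, Halperin]\label{prop:EM}
Let $U\to Z\leftarrow W$ be maps of tame animas such that the fiber $F$ of
$U\to Z$ is connected. Then $\pi_1Z$ acts nilpotently on each
$H_n(F;\mathbb Z)$, the anima $U\times_ZW$ is tame, and the canonical map of
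commutative algebras
\[ C^*U\otimes_{C^*Z}C^*W\longrightarrow C^*(U\times_ZW) \]
is an equivalence.
\end{proposition}

\begin{proof}
The action is nilpotent by \cite[Ch.~II, 4.4]{BK} and \cite[Corollary~2.2]{Hil}.
The pullback is connected, and it is nilpotent by \cite[Proposition~6.2.5]{MP}.
A nilpotent anima is of finite rational type exactly when its homotopy groups have
finite rank \cite[\S9.2]{BG}, so the Mayer--Vietoris sequence of homotopy groups
shows that the pullback is tame.

For $W=*$ the equivalence is \cite[Theorem~20.3]{Hal}. That theorem applies to a
fibration with connected base and fiber if the base is of finite rational type and
its fundamental group acts nilpotently on each rational cohomology group of the
fiber. For general $W$, the cofiber of the map has bounded below cohomology by
Lemma~\ref{lem:minimal}(a). It is annihilated by $\Q_w\otimes_{C^*W}-$, by the
previous case for $U\to Z$ and for $U\times_ZW\to W$. Hence it vanishes by
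Lemma~\ref{lem:minimal}(b).
\end{proof}

\begin{corollary}\label{cor:perfect}
If a map $U\to Z$ of tame animas has compact connected fiber $F$, then $C^*U$ is a
dualizable $C^*Z$-module.
\end{corollary}

\begin{proof}
The cohomology of $\Q_z\otimes_{C^*Z}C^*U\simeq C^*F$ is finite-dimensional, so
Lemma~\ref{lem:minimal}(b) applies.
\end{proof}

\subsection{Equivariant rational models}\label{sec:models}

Let $G$ be a group. For an anima $\pi\colon B\to\BG$ over $\BG$, we write
$\widetilde B$ for the fiber with its $G$-action; thus
$C^*\widetilde B=\pi_*\Q$ is a commutative algebra in $\cD^{\BG}$. Suppose that
$\widetilde B$ is tame. A $G$-equivariant cdga $\kk$ \emph{models} $B$ if it is
equipped with an equivalence $\kk\simeq C^*\widetilde B$ of commutative algebras
in $\cD^{\BG}$, and similarly for diagrams. Every Sullivan model in the sense of
\cite[\S4.2]{NS} provides such an equivalence, by the Sullivan--de Rham
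equivalence \cite{BG}. Cofibrancy conditions always refer to the underlying
non-equivariant objects.

\begin{observation}\label{obs:strict}
Put $\cK=\Mod_\kk(\cD^{\BG})$. The functor from $G$-equivariant cochain complexes
to $\cD^{\BG}$ is symmetric monoidal, so it induces a lax symmetric monoidal
functor from strict $G$-equivariant $\kk$-modules to $\cK$. This functor inverts
quasi-isomorphisms and takes total complexes of simplicial modules to geometric
realizations. Equivalences in $\cK$ are detected after forgetting the action.
Hence a strict tensor product over $\kk$ computes the one in $\cK$ whenever at
most one factor fails to be cofibrant.
\end{observation}

\begin{definition}
The counit $\pi^*\kk\simeq\pi^*\pi_*\Q\to\Q$ defines the \emph{stalk functor}
\[ \sigma\colon\cK\longrightarrow\cD^B,\qquad
   M\longmapsto\pi^*M\otimes_{\pi^*\kk}\Q . \]
It is symmetric monoidal and left adjoint to $\pi_*\colon\cD^B\to\cK$. Its value
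at $b$ is $\sigma_b(M)=M\otimes_\kk\Q_b$. We write $\Psi(M)$ for the rational
$B$-spectrum $b\mapsto\sigma_b(M)^\vee$. The same formula defines
$\sigma^Z\colon\Mod_{C^*Z}\to\cD^Z$ for any anima $Z$.
\end{definition}

\begin{definition}\label{def:models}
A map $t$ in the derived $\infty$-category of $G$-equivariant $\kk$-modules
\emph{models} a map $u$ of $B$-spectra if there is an equivalence of arrows
$\Psi(t)\simeq u\otimes\Q$ and the following finiteness conditions hold.
\begin{enumerate}
\item[(i)] The source and target of $t$ have minimal models $\kk\otimes V$ with
$V$ finite-dimensional in each degree.
\item[(ii)] The source and target of $u$ are bounded below, and each of their
fiberwise homotopy groups has finite rank and a nilpotent action of
$\pi_1\widetilde B$.
\end{enumerate}
\end{definition}

\begin{remark}
This is the notion used in \cite[\S\S4.1--4.2]{NS}, where $\Psi$ is defined by a
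Quillen adjunction of Braunack-Mayer. For $G=1$, that definition gives right
adjoints $\Mod_{C^*Z}^{\mathrm{op}}\to\Sp^Z$, natural in $Z$, and for $Z=*$ the
left adjoint sends $\Sph$ to $\Q$ \cite[Remark~4.7 and Lemma~4.4]{Bra}. So for
$Z=*$ the functor is linear duality. A natural transformation with target
$Z\mapsto\Sp^Z=\lim_Z\Sp$ is determined by its component at the point, which
yields our formula. For general $G$, both definitions are obtained by taking the
limit over $\BG$.
\end{remark}

\subsection{Higher categorical traces}

For a presentably symmetric monoidal $\infty$-category $\cV$, let $\Pres_\cV$ be
the symmetric monoidal $(\infty,2)$-category of presentable $\cV$-linear
$\infty$-categories. A morphism $F$ is an \emph{internal left adjoint} if it has a
right adjoint $F^r$ in $\Pres_\cV$. For $\cV=\Sp$ or $\cD$, this just means that
its right adjoint preserves colimits. The dualizable objects and internal left
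adjoints form a subcategory $\Pres_\cV^\dbl$ of the underlying $\infty$-category.

A morphism $F\colon\cC\to\cC'$ of dualizable objects corresponds to an object of
$\cC^\vee\otimes\cC'$, its \emph{kernel}. Composition of morphisms is contraction
of kernels by the evaluation, and the \emph{trace} $\Tr(T)\in\cV$ of an
endomorphism is the evaluation of its kernel. For $H\colon\cC'\to\cC$, both
$\Tr(HF)$ and $\Tr(FH)$ are obtained by contracting the two kernels along both
$\cC$ and $\cC'$. This identification is the \emph{cyclicity} of the trace.

\begin{proposition}[Hoyois--Scherotzke--Sibilla]\label{prop:dim}
The assignment $\cC\mapsto\Tr(\id_\cC)$ extends to a symmetric monoidal functor
$\dim\colon\Pres_\cV^\dbl\to\cV$ with the following properties.
\begin{enumerate}
\item[(a)] It is a natural transformation in $\cV$, where a symmetric monoidal
left adjoint $\cV\to\cV'$ acts on the source by the base change
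$\cV'\otimes_\cV-$.
\item[(b)] It sends $F\colon\cC\to\cC'$ to the composite of unit, cyclicity, and
counit
\[ \Tr(\id_\cC)\longrightarrow\Tr(F^rF)\simeq\Tr(FF^r)
   \longrightarrow\Tr(\id_{\cC'}). \]
\item[(c)] The equivalences $\dim(\cC)\simeq\dim(\cC^\vee)$ given by the symmetry
identify $\dim(F)$ with the dimension of the transpose
$(F^r)^\vee\colon\cC^\vee\to\cC'^\vee$, naturally in equivalences of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor is constructed in \cite[\S2]{HSS}, naturally in an arbitrary symmetric
monoidal $(\infty,2)$-category; see also
\cite[Corollary~2.21 and Definition~2.24]{CCRY}. Applying this to
$\cV\mapsto\Pres_\cV$ (see \cite[\S4.4]{HSS} and \cite[\S4]{CCRY}) gives (a).
Part (b) is \cite[Lemma~2.25]{CCRY}. By construction, $\dim(F)$ is the dimension
of $F$ as a dualizable object in the symmetric monoidal $\infty$-category of
arrows and oplax squares. The dual of this object is $(F^r)^\vee$
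\cite[Proposition~1.2.4]{KP}. The symmetry identifies the dimension of any
dualizable object with that of its dual, which gives (c).
\end{proof}

We will use two standard dualities.

\begin{example}\label{ex:modules}
For a commutative algebra $A$ in $\cV$, the $\infty$-category $\Mod_A(\cV)$ is
self-dual, with evaluation $\otimes_A$ and coevaluation the diagonal bimodule.
The kernel of $-\otimes_AM$ is the bimodule $M$, and contraction is the relative
tensor product. If $M$ is an $A$-bimodule, the trace of this functor is
$\HH(A,M)=A\otimes_{A\otimes A}M$. See \cite[\S4.8.4]{HA} and \cite[\S4.4]{CCRY}.
\end{example}

\begin{example}\label{ex:local}
For an anima $Z$ with diagonal $\Delta$, the $\infty$-category $\cV^Z$ is
self-dual, with evaluation $(P,Q)\mapsto\colim_Z(P\otimes Q)$ and coevaluation
$\Delta_!\mathbf 1$. Its dimension is naturally
$\colim_Z\Delta^*\Delta_!\mathbf 1\simeq\mathbf 1[LZ]$, where
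$LZ=Z\times_{Z\times Z}Z$. See
\cite[Corollary~3.12, Proposition~4.11, and Theorem~4.40]{CCRY}.
\end{example}

\section{The two transfers as traces}

In this section, we recall the two maps to be compared and express both as values
of the functor $\dim$.

\subsection{The THH transfer}

If $f\colon X\to Y$ has compact fibers, then the right adjoint $f_*$ of
$f^*\colon\Sp^Y\to\Sp^X$ is computed by limits over compact animas, and so it
preserves colimits. Thus $f^*$ is an internal left adjoint.

\begin{definition}
We set $\THH(X)=\dim(\Sp^X)$, and the \emph{THH transfer} of $f$ is $\dim(f^*)$.
If $f$ is a map over $B$ with fibers $f_b\colon X_b\to Y_b$, its \emph{fiberwise
THH transfer} $\THH_B(Y)\to\THH_B(X)$ is the map of $B$-spectra
$b\mapsto\dim(f_b^*)$.
\end{definition}

\begin{observation}\label{obs:rational}
By Proposition~\ref{prop:dim}(a) for $\Sp\to\cD$, the rationalized THH transfer is
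the dimension of $f^*\colon\cD^Y\to\cD^X$, naturally in equivalences of $f$.
\end{observation}

\subsection{The Hochschild homology transfer}

Let $\kk\to R\xrightarrow{\phi}S$ be as in Theorem~\ref{thm:A}. Both maps are
retracts of relative Sullivan algebras. Hence $R$ and $S$ are cofibrant
$\kk$-modules, and $S$ is a cofibrant $R$-module. The fiber of $f$ is connected,
because it is the fiber of a map $X_b\to Y_b$ of simply connected animas. So $S$
is dualizable over $R$ by Corollary~\ref{cor:perfect}.

The following is the transfer of \cite[Construction~4.6.1]{NS}; see also Keller
\cite[\S5]{Kel}. We write $\Br$ for the strict two-sided bar construction over
$\kk$, and $\HH_\kk$ for the strict Hochschild complex.

\begin{construction}\label{con:HH}
Consider the strict bimodules $N=\Hom_R(S,R)$ and $E=\Hom_R(S,S)$, with $G$ acting
by conjugation. The \emph{Hochschild homology transfer} $\trf_\phi$ is the zig-zag
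\begin{multline*}
\HH_\kk(S)\longrightarrow\HH_\kk(S,E)\xleftarrow{\ \simeq\ }
\HH_\kk\bigl(S,\Br(S,R,N)\bigr)\\
\cong\HH_\kk\bigl(R,\Br(N,S,S)\bigr)\longrightarrow\HH_\kk(R).
\end{multline*}
Its maps are induced by the action $\nu\colon S\to E$, the map
$s\otimes\alpha\mapsto s\,\alpha(-)$, a cyclic permutation, and the evaluation
$\alpha\otimes s\mapsto\alpha(s)$. The backward map is a quasi-isomorphism because
$S$ is cofibrant and dualizable over $R$.
\end{construction}

\begin{lemma}\label{lem:HH}
Restriction of scalars $\phi^*\colon\Mod_S(\cK)\to\Mod_R(\cK)$ is an internal left
adjoint in $\Pres_\cK$, and its dimension is the image of $\trf_\phi$ in $\cK$.
\end{lemma}

\begin{proof}
Dualizability can be checked after forgetting the $G$-action
\cite[Proposition~4.6.1.11]{HA}, so $S$ is dualizable in $\Mod_R(\cK)$. Since $S$
is cofibrant over $R$, evaluation exhibits $N$ as its dual. Hence
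$\phi^*=-\otimes_SS$ has the internal right adjoint $-\otimes_RN$, and the counit
is the evaluation $N\otimes_SS\to R$.

The unit is the map of bimodules $\eta\colon S\to S\otimes_RN$ characterized, up
to homotopy, by the condition that
\[ S\simeq S\otimes_SS\xrightarrow{\ \eta\otimes\id\ }S\otimes_RN\otimes_SS
   \xrightarrow{\ \id\otimes\ev\ }S \]
is homotopic to the identity as a map of $S$-$R$-bimodules. Under
$S\otimes_RN\simeq E$ the second map becomes the evaluation $E\otimes_SS\to S$, so
$\nu$ satisfies this condition.

By Observation~\ref{obs:strict}, the bar and Hochschild complexes in
Construction~\ref{con:HH} compute the corresponding relative tensor products in
$\cK$. In particular the bisimplicial module
\[ (i,j)\longmapsto S\otimes_\kk R^{\otimes_\kk i}\otimes_\kk N
   \otimes_\kk S^{\otimes_\kk j} \]
realizes to the contraction of the kernels $S$ and $N$ along both $R$ and $S$.
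The cyclic permutation identifies the two orders of realizing it, so it is the
cyclicity of the trace. Thus $\trf_\phi$ is the composite in
Proposition~\ref{prop:dim}(b).
\end{proof}

\section{Duality of the two transfers}

In this section, we construct the pairing, prove its two properties, and deduce
the theorem. The base $B$ and the group $G$ enter only in the last subsection.

\subsection{The pairing}

\begin{construction}\label{con:pairing}
For an anima $Z$ with $A=C^*Z$, consider the functor
\[ \beta_Z\colon(\cD^Z)^\vee\otimes\Mod_A\xrightarrow{\ \id\otimes\sigma^Z\ }
   (\cD^Z)^\vee\otimes\cD^Z\xrightarrow{\ \ev\ }\cD . \]
Example~\ref{ex:local} identifies its source with $\Fun(Z,\Mod_A)$. In these terms
$\beta_Z$ and its right adjoint are
\[ \beta_Z(P)=\colim_{z\in Z}\,(P_z\otimes_A\Q_z)\qquad\text{and}\qquad
   \beta_Z^r(V)_z=V\otimes\Q_z . \]
The latter preserves colimits, so $\beta_Z$ is an internal left adjoint. Since
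$\dim$ is symmetric monoidal, we obtain a pairing
\[ \dim(\beta_Z)\colon\dim\bigl((\cD^Z)^\vee\bigr)\otimes\HH(A)\longrightarrow\Q \]
and hence a map
\[ \theta_Z\colon\THH(Z)\otimes\Q\simeq\dim(\cD^Z)\simeq
   \dim\bigl((\cD^Z)^\vee\bigr)\longrightarrow\HH(A)^\vee . \]
The second equivalence is that of Proposition~\ref{prop:dim}(c).
\end{construction}

Let $\cM$ be the $\infty$-groupoid of maps of tame animas with compact connected
fiber, and equivalences between such maps.

\begin{proposition}\label{prop:adjoint}
For $f\colon X\to Y$ in $\cM$, let $\psi\colon C^*Y\to C^*X$ be the induced map.
There is a commutative square, functorial in $f\in\cM$,
\[
\begin{tikzcd}[column sep=large]
\THH(Y)\otimes\Q \rar{\theta_Y} \dar[swap]{\dim(f^*)}
  & \HH(C^*Y)^\vee \dar{\dim(\psi^*)^\vee}\\
\THH(X)\otimes\Q \rar{\theta_X} & \HH(C^*X)^\vee .
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
Restriction of scalars $\psi^*$ is an internal left adjoint by
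Corollary~\ref{cor:perfect}. Write $\psi_!$ for extension of scalars. The
equivalence $f^*\sigma^Y\simeq\sigma^X\psi_!$ has a mate
$\sigma^Y\psi^*\to f_*\sigma^X$. On a $C^*X$-module $M$ and at a point $y\in Y$
with fiber $F_y$, it is the canonical map
\[ M\otimes_{C^*Y}\Q_y\longrightarrow\lim_{x\in F_y}\,(M\otimes_{C^*X}\Q_x). \]
This is an equivalence for $M=C^*X$ by Proposition~\ref{prop:EM}. Both sides
preserve colimits and shifts in $M$, since $F_y$ is compact, so it is an
equivalence for every $M$. The transpose of $f_*$ satisfies
$\ev\circ((f_*)^\vee\otimes\id)\simeq\ev\circ(\id\otimes f_*)$. We therefore get a
commutative square
\[
\begin{tikzcd}[column sep=huge]
(\cD^Y)^\vee\otimes\Mod_{C^*X} \rar{\id\otimes\psi^*}
  \dar[swap]{(f_*)^\vee\otimes\id}
  & (\cD^Y)^\vee\otimes\Mod_{C^*Y} \dar{\beta_Y}\\
(\cD^X)^\vee\otimes\Mod_{C^*X} \rar{\beta_X} & \cD .
\end{tikzcd}
\]
It is functorial in $f\in\cM$, because $\sigma^Z$ is natural in $Z$ and the
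adjunction and duality data involved are unique up to contractible choice. Its
vertices are dualizable and its edges are internal left adjoints, so it lies in
the subcategory $\Pres_\cD^\dbl$.

Now apply the symmetric monoidal functor $\dim$. By
Proposition~\ref{prop:dim}(c), the left edge becomes $\dim(f^*)\otimes\id$.
The resulting square is adjoint to the one in the statement.
\end{proof}

\begin{proposition}\label{prop:perfect}
If $Z$ is simply connected and of finite rational type, then $\theta_Z$ is an
equivalence.
\end{proposition}

\begin{proof}
Put $A=C^*Z$ and $\beta=\beta_Z$. The diagonal $\Delta$ of $Z$ has connected fiber
$\Omega Z$. By Proposition~\ref{prop:EM}, we have $A\otimes A\simeq C^*(Z\times Z)$,
the anima $LZ$ is of finite rational type, and the canonical map
\begin{equation}\label{eq:EM}
\HH(A)=A\otimes_{A\otimes A}A\longrightarrow C^*(Z\times_{Z\times Z}Z)=C^*(LZ)
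\end{equation}
is an equivalence. It therefore suffices to show that
$\dim(\beta)\colon\Q[LZ]\otimes\HH(A)\to\Q$ is adjoint to \eqref{eq:EM}.

Equip $\Fun(Z,\Mod_A)$ with the product of the dualities of
Examples~\ref{ex:modules} and~\ref{ex:local}. Write $z^*$ for evaluation at
$z\in Z$ and $z_!$ for its left adjoint. The kernel of an endomorphism $T$ is the
family of $A$-bimodules on $Z\times Z$ whose value $T_{(z,z')}$ is the kernel of
$z'^*Tz_!$, and
\[ \Tr(T)=\colim_{z\in Z}\HH(A,T_{(z,z)}). \]
The identity has kernel $\Delta_!A$. The functors $\beta z_!$ and $z^*\beta^r$ are
extension and restriction of scalars along $\epsilon_z$, so both have kernel
$\Q_z$. Hence $\beta^r\beta$ has kernel $\Q_z\otimes\Q_{z'}=\Q_{(z,z')}$. By
Proposition~\ref{prop:dim}(b), the map $\dim(\beta)$ is
\[ \colim_z\HH\bigl(A,(\Delta_!A)_{(z,z)}\bigr)\longrightarrow
   \colim_z\HH\bigl(A,\Q_{(z,z)}\bigr)\simeq
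   \colim_z\,(\Q_z\otimes_A\Q_z)\longrightarrow\Q . \]

To identify the two arrows, we use that $\beta z_!\dashv z^*\beta^r$ is the
composite of the adjunctions $z_!\dashv z^*$ and $\beta\dashv\beta^r$, naturally in
$z$. The unit of $\beta$ is a map of kernels out of $\Delta_!A$, so it is
determined by its restriction along $A\to\Delta^*\Delta_!A$. At $w\in Z$ this
restriction is the unit of the composite adjunction, namely
$\epsilon_w\colon A\to\Q_{(w,w)}$. Likewise, on the term indexed by $z$, the counit
of $\beta$ is the counit of the composite adjunction, namely the multiplication
$\Q_z\otimes_A\Q_z\to\Q$.

The source of $\dim(\beta)$ is the colimit of $\HH(A)$ over $LZ$, whose points are
triples $(z,w,\gamma)$ with $\gamma\colon(w,w)\simeq(z,z)$. We have shown that,
naturally in such a triple, the corresponding component of $\dim(\beta)$ is
\[ A\otimes_{A\otimes A}A\xrightarrow{\ \id\otimes\epsilon_w\ }
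   A\otimes_{A\otimes A}\Q_{(w,w)}\overset{\gamma}{\simeq}
   A\otimes_{A\otimes A}\Q_{(z,z)}\xrightarrow{\ \epsilon_z\cdot\id\ }\Q . \]
This is the algebra map out of the pushout determined by $\epsilon_z$,
$\epsilon_w$, and $\gamma$. By definition it is also the component of
\eqref{eq:EM} at $(z,w,\gamma)$.
\end{proof}

\subsection{Modeling the fiberwise THH transfer}

We first verify the finiteness conditions in the definition of a model.

\begin{lemma}\label{lem:finite}
Let $\kk\to R$ model a map $Y\to B$ over $\BG$ with simply connected fiber, where
$\widetilde Y$ and $\widetilde B$ are tame and $R$ is a cofibrant $\kk$-module.
Then $\HH_\kk(R)$ satisfies condition \textup{(i)} of Definition~\ref{def:models},
and $\THH_B(Y)$ satisfies condition \textup{(ii)}.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:EM} three times. First,
$W=\widetilde Y\times_{\widetilde B}\widetilde Y$ is tame with
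$C^*W\simeq R\otimes_\kk R$. Second, the diagonal $\widetilde Y\to W$ has connected
fiber $\Omega Y_b$, so $\Lambda=\widetilde Y\times_W\widetilde Y$ is tame with
$C^*\Lambda\simeq\HH_\kk(R)$. Third, $\Lambda\to\widetilde B$ has connected fiber
$LY_b$. So $LY_b$ is tame, $\pi_1\widetilde B$ acts nilpotently on its integral
homology groups, and $\Q_b\otimes_\kk\HH_\kk(R)\simeq C^*(LY_b)$. Now
Lemma~\ref{lem:minimal}(b) gives (i).

The spectrum $\THH(Y_b)\simeq\Sph[LY_b]$ is connective, and its homotopy groups
have finite rank. Nilpotent actions on abelian groups are preserved by additive
functors, subquotients, and extensions. The universal coefficient theorem and the
Atiyah--Hirzebruch spectral sequence therefore give (ii).
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a group, and let $X\xrightarrow{f}Y\xrightarrow{p}B$ be maps of animas
over $\BG$ such that $\widetilde X$, $\widetilde Y$, and $\widetilde B$ are tame.
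Let $\kk\to R\xrightarrow{\phi}S$ be cofibrations of $G$-equivariant cofibrant
cdgas modeling them. If the fibers of $p$ and $pf$ are simply connected and the
fiber of $f$ is compact, then $\trf_\phi\colon\HH_\kk(S)\to\HH_\kk(R)$ models
$f^*\colon\THH_B(Y)\to\THH_B(X)$.
\end{theorem}

\begin{proof}
The finiteness conditions hold by Lemma~\ref{lem:finite} for $p$ and $pf$.
It remains to identify $\Psi(\trf_\phi)$ with the rationalization of $f^*$.

The stalks $\sigma_b\colon\cK\to\cD$ form a $B$-indexed family of symmetric
monoidal left adjoints. Base change along $\sigma_b$ takes $\Mod_R(\cK)$ to
$\Mod_{\sigma_bR}$, and extension of scalars along $\phi$ to extension of scalars
along $\sigma_b\phi$ \cite[\S4.8.5]{HA}. Being a $2$-functor, it then takes
$\phi^*$ to $(\sigma_b\phi)^*$. So Lemma~\ref{lem:HH} and
Proposition~\ref{prop:dim}(a) give equivalences of arrows, natural in $b\in B$,
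\[ \sigma_b(\trf_\phi)\simeq\sigma_b\bigl(\dim(\phi^*)\bigr)
   \simeq\dim\bigl((\sigma_b\phi)^*\bigr). \]

Next we identify $\sigma\phi$. Let $\psi\colon p_*\Q\to(pf)_*\Q$ be the map of
commutative algebras in $\cD^B$ with values $\psi_b\colon C^*Y_b\to C^*X_b$. Since
$\phi$ models $f$, we have $\phi\simeq\pi_*\psi$. The counit of
$\sigma\dashv\pi_*$ thus gives a map $\sigma\phi\to\psi$ of arrows of commutative
algebras. At $b$ its components are
\[ C^*\widetilde Y\otimes_{C^*\widetilde B}\Q_b\longrightarrow C^*Y_b
   \qquad\text{and}\qquad
   C^*\widetilde X\otimes_{C^*\widetilde B}\Q_b\longrightarrow C^*X_b , \]
which are equivalences by Proposition~\ref{prop:EM}. Hence $\Psi(\trf_\phi)$ is
the map of $B$-spectra $b\mapsto\dim(\psi_b^*)^\vee$.

The same proposition shows that $X_b$ and $Y_b$ are tame, so $b\mapsto f_b$ is a
functor $B\to\cM$. Composing it with the functor of
Proposition~\ref{prop:adjoint}, and using Observation~\ref{obs:rational}, we
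obtain a commutative square of $B$-spectra
\[
\begin{tikzcd}[column sep=large]
\THH_B(Y)\otimes\Q \rar{\theta} \dar[swap]{f^*\otimes\Q}
  & \Psi\bigl(\HH_\kk(R)\bigr) \dar{\Psi(\trf_\phi)}\\
\THH_B(X)\otimes\Q \rar{\theta} & \Psi\bigl(\HH_\kk(S)\bigr) .
\end{tikzcd}
\]
Its horizontal maps are equivalences at every $b\in B$ by
Proposition~\ref{prop:perfect}.
\end{proof}

\end{document}
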